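\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}} \def\To{\mathbb{T}} \def\E{\mathbf{E}} \def\Pr{\mathbf{P}}
\def\P{\mathcal{P}} \def\K{\mathcal{K}} \def\D{\mathcal{D}} \def\m{\mathfrak{m}}
\def\G{\Gamma} \def\la{\langle} \def\ra{\rangle} \def\wB{\widetilde{B}}
\def\eps{\varepsilon}

\title[Large deviations by compactness]{Large deviations for periodically forced 2D Navier-Stokes equations with a degenerate noise: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

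\begin{abstract}
Liu and Lu proved a Ruelle-Perron-Frobenius theorem and a Donsker-Varadhan large deviation principle for the 2D Navier-Stokes equations with a time periodic force and a degenerate white noise. We give a short proof of both results.

The main point is that the Feynman-Kac operator over one period is compact on a weighted $C^1$ space. This follows from weak compactness in $L^2$ and one Gaussian integration by parts. The Perron-Frobenius argument and the G\"artner-Ellis theorem then finish the proof.

As in the original work, non-degeneracy of the Malliavin derivative and approximate controllability are quoted in the general case. We need only their qualitative forms, and we prove these for noise acting on Fourier modes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the 2D Navier-Stokes equations are driven by a time periodic force and a white noise, the statistical equilibrium is a periodic family of measures. Its exponential mixing is due to Da Prato and Debussche \cite{DD08} for non-degenerate noise, and to Liu and Lu \cite{LL22} for degenerate noise. In \cite{LL23}, Liu and Lu described the large deviations from this equilibrium. The purpose of this paper is to give a simpler proof of their two main theorems.

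The equation is the vorticity equation on $\To^2=\R^2/2\pi\mathbb Z^2$,
\begin{equation}\label{NS}
dw+B(\K w,w)\,dt=\nu\Delta w\,dt+f(t)\,dt+\sum_{i=1}^d g_i\,dW_i ,
\end{equation}
posed in the space $H$ of mean zero functions in $L^2(\To^2)$. Here $\K$ is the Biot-Savart operator, $B(\K u,w)=\K u\cdot\nabla w$, and $W$ is a standard Wiener process. The force $f$ is $2\pi$-periodic and the $g_i\in H$ are smooth. Put $\wB(u,v)=-B(\K u,v)-B(\K v,u)$ and
\[
A_1=\{g_1,\dots,g_d\},\quad A_{k+1}=A_k\cup\{\wB(u,v):u,v\in A_k\},\quad A_\infty=\overline{\operatorname{span}\textstyle\bigcup_kA_k}.
\]
The standing assumption is that of \cite{LL23}:
\begin{equation}\label{assumption}
f\in C(\R,H_2)\text{ is $2\pi$-periodic and Lipschitz},\qquad A_\infty=H.
\end{equation}

\medskip\noindent\textbf{Ruelle-Perron-Frobenius type theorem}\medskip

Let $\beta_th=h+t$ be the rotation of $\To=\R/2\pi\mathbb Z$. Let $P^V_{0,t,h}$ be the Feynman-Kac operator with potential $V$ for the equation started at phase $h$; see Section \ref{sec:settings}.

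\begin{thm}\label{thmA}
Assume \eqref{assumption} and let $V\in C^1_b(H\times\To)$. The operators $P^V_{0,t,h}$ have a unique continuous normalized eigen-triple $(\G^V,\lambda^V,F^V)$ with $F^V>0$. For $\phi\in C_b(H)$ and $w\in H$,
\[
\lim_{t\to\infty}\sup_{h\in\To}\Big|e^{-\int_0^t\lambda^V(\beta_rh)dr}P^V_{0,t,h}\phi(w)-\la\G^V(\beta_th),\phi\ra F^V(w,h)\Big|=0 .
\]
\end{thm}

The full statement is Theorem \ref{RPF}. The proof in \cite{LL23} combines three kinds of estimates:
\begin{itemize}
\item growth estimates, based on hyper-exponential recurrence;
\item a uniform Feller property, based on the Hairer-Mattingly control and Skorokhod integrals;
\item a time inhomogeneous form of Ruelle's lower bound technique.
\end{itemize}
We replace all three by the compactness of $L=P^V_{0,2\pi,0}$.

The reason for compactness is brief. Let $\psi_n$ be bounded in $C^1$ and tend to zero pointwise, and let $u$ be the solution at time $2\pi$. Integration by parts shows that any weak limit of the random vectors $\nabla\psi_n(u)$ is orthogonal to the range of the Malliavin derivative of $u$. This range is dense, so the limit is zero. Since the Jacobian of the flow is compact, it follows that $\nabla L\psi_n\to0$. No control has to be constructed, and no quantitative bound on the Malliavin matrix is used.

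\medskip\noindent\textbf{Donsker-Varadhan type large deviation principle}\medskip

\begin{thm}\label{thmB}
Assume \eqref{assumption}. For every initial condition, the occupation measures $\frac1t\int_0^t\delta_{(w(r),\beta_r0)}dr$ of \eqref{NS} satisfy the large deviation principle in $\P(H\times\To)$. The rate function is good, non-trivial and independent of the initial condition.
\end{thm}

The full statement is Theorem \ref{LDP}. The leading eigenvalue of $L$ is simple and isolated, so the pressure is differentiable and the G\"artner-Ellis theorem applies. Thus Kifer's criterion and the uniqueness of equilibrium states are not needed. Neither is the central limit theorem, which \cite{LL23} uses for non-triviality.

As in \cite{LL23}, the bracket condition enters only through two facts taken from earlier work, recalled in Proposition \ref{inputs}. Appendix \ref{app:inputs} proves them for a class of noises that includes the usual forcing by Fourier modes. For other coefficients $g_i$ they are quoted and not reproved; see Remark \ref{scope}.

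\medskip

We close with a review of related work. Large deviations for occupation measures of the Navier-Stokes equations were first obtained by Gourcy \cite{Gou07}, for rough noise. The approach of \cite{LL23} originates in Jak\v si\'c, Nersesyan, Pillet and Shirikyan \cite{JNPS15,JNPS18}. It was carried over to white noise in \cite{MN18,Ner19}, and to degenerate white noise by Nersesyan, Peng and Xu \cite{NPX23}.

Several of our ingredients are borrowed. The weighted $C^1$ space is that of Hairer and Mattingly \cite{HM08}. The fixed point construction of the eigenmeasure appears in \cite{JNPS15,JNPS18,LL23}. The passage from a spectral gap to large deviations is classical \cite{HH01}.

That dense range can replace quantitative non-degeneracy was shown for bounded noise by Kuksin, Nersesyan and Shirikyan \cite{KNS20}. For Gaussian noise it is the basis of the recent works of Lian, Liu and Lu \cite{LLL26} and of Liu and Lu \cite{LL26}. These works treat Markov operators, and compensate a compact part of the dynamics by finite dimensional shifts of the noise. Our Proposition \ref{compact} can be viewed as a dual form of that idea, resting on the usual proof that the Malliavin derivative is closable \cite[Proposition 1.2.1]{Nua06}. We have not found this proposition in the literature.

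\medskip\centerline{\textbf{Notations}}\medskip

\begin{itemize}
\item $T=2\pi$, and $m$ is the normalized Lebesgue measure on $\To$.
\item $\|\cdot\|$ is the norm of $H$, and $B_R$ is its closed ball of radius $R$ about $0$. $H_s$ is the mean zero Sobolev space, with norm $\|\cdot\|_s$.
\item $N(w)=B(\K w,w)$, and $Gc=\sum_ic_ig_i$ for $c\in\R^d$.
\item $\m_\eta(w)=e^{\eta\|w\|^2}$, and $\eta_0$ is the constant of Proposition \ref{apriori}. $C_{\m_\eta}$ denotes the continuous functions bounded by a multiple of $\m_\eta$.
\item $\P(Y)$ is the set of probability measures on $Y$ with the topology of weak convergence, and $\P_{\eta,M}=\{\sigma\in\P(H):\la\sigma,\m_\eta\ra\le M\}$.
\item $C^{1,0}_b$ is the space of $V\in C_b(H\times\To)$ that are $C^1$ in $w$ with bounded gradient, and continuous in $h$ uniformly in $w$.
\end{itemize}

\section{Settings and main results}\label{sec:settings}

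\subsection{Time symbols and Feynman-Kac operators}
Equation \eqref{NS} can be solved for each continuous path $W$. We write $\Phi_{s,t}(w)=\Phi_{s,t}(w,W)$ for the solution at time $t$ that equals $w$ at time $s$. For $V\in C_b(H\times\To)$, set
\[
P_{s,t}\phi(w)=\E\big[\Xi_{s,t}\,\phi(\Phi_{s,t}(w))\big],\qquad \Xi_{s,t}=\exp\int_s^tV(\Phi_{s,r}(w),r)\,dr .
\]
Then $P_{s,t}=P_{s,r}P_{r,t}$ for $s\le r\le t$, and $P_{s+T,t+T}=P_{s,t}$. Shifting the force by a time symbol $h\in\To$ amounts to starting at time $h$. So the operators and occupation measures of \cite{LL23} can be defined by
\[
P^V_{0,t,h}=P_{h,h+t},\qquad \zeta_{t,h}=\frac1t\int_0^t\delta_{(\Phi_{h,h+r},\,\beta_rh)}\,dr .
\]
The symbols $\Pr_\sigma$ and $\E_\sigma$ refer to an initial condition with law $\sigma$, independent of the noise.

\subsection{Main theorems}
Both theorems are stated under \eqref{assumption}.

\begin{theorem}\label{RPF}
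Let $V\in C^{1,0}_b$. There is a unique triple
\[
(\G^V,\lambda^V,F^V)\in C(\To,\P(H))\times C(\To,\R)\times C(H\times\To)
\]
with $F^V>0$ and $\la\G^V(h),F^V(\cdot,h)\ra=1$ such that, for all $t\ge0$ and $h\in\To$,
\[
P^{V*}_{0,t,h}\G^V(h)=\lambda_{t,h,V}\G^V(\beta_th),\qquad P^V_{0,t,h}F^V(\cdot,\beta_th)=\lambda_{t,h,V}F^V(\cdot,h),
\]
where $\lambda_{t,h,V}=\exp\int_0^t\lambda^V(\beta_rh)dr$. It has the following properties.
\begin{enumerate}
\item $\lambda^V(h)=\la\G^V(h),V(\cdot,h)\ra$ and $\sup_h\la\G^V(h),\m_{\eta_0}\ra<\infty$. The function $F^V$ grows at most polynomially in $\|w\|$.
\item For $\eta\in(0,\eta_0)$ and $\phi\in C_{\m_\eta}(H\times\To)$, let
\[
\mathcal R_{t,h}=\lambda_{t,h,V}^{-1}P^V_{0,t,h}\phi(\cdot,\beta_th)-\la\G^V(\beta_th),\phi(\cdot,\beta_th)\ra F^V(\cdot,h).
\]
Then for every $\theta>0$,
\begin{equation}\label{stability}
\lim_{t\to\infty}\ \sup_{h\in\To}\ \sup_{w\in H}\ \frac{|\mathcal R_{t,h}(w)|}{\m_\theta(w)}=0 .
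\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Take $\theta$ small in \eqref{stability}. Then $\mathcal R_{t,h}\to0$ uniformly on balls, in $L^1(\G^V(h))$, and in $L^1(\mu)$ uniformly over $\mu\in\P_{\eta',M}$, for any $\eta',M>0$. These are the three forward limits of \cite[Theorem 2.1]{LL23}. Since \eqref{stability} is uniform in $h$, replacing $h$ by $\beta_{-t}h$ gives the three pullback limits. For differentiable observables we also obtain an exponential rate; see \eqref{rate}.
\end{remark}

\begin{theorem}\label{LDP}
There is a good rate function $I$ on $\P(H\times\To)$ with the following property. For all $\eta\in(0,\eta_0)$ and $M\ge1$, all closed sets $\mathcal F$ and all open sets $\mathcal G$,
\begin{align*}
\limsup_{t\to\infty}\frac1t\log\sup_{h\in\To,\,\sigma\in\P_{\eta,M}}\Pr_\sigma\{\zeta_{t,h}\in\mathcal F\}&\le-\inf_{\mathcal F}I,\\
\liminf_{t\to\infty}\frac1t\log\inf_{h\in\To,\,\sigma\in\P_{\eta,M}}\Pr_\sigma\{\zeta_{t,h}\in\mathcal G\}&\ge-\inf_{\mathcal G}I .
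\end{align*}
Moreover:
\begin{enumerate}
\item For $V\in C_b(H\times\To)$, the limit $Q(V)=\lim_{t\to\infty}\frac1t\log\E_\sigma e^{t\la\zeta_{t,h},V\ra}$ exists uniformly in $h$ and $\sigma\in\P_{\eta,M}$, and $I(\mu)=\sup_{V\in C_b}(\la\mu,V\ra-Q(V))$. For $V\in C_b^{1,0}$ we have $Q(V)=\int\lambda^Vdm$.
\item $I$ is non-trivial. It vanishes exactly at $\gamma=\G^0(h)\,m(dh)$, and it is finite at some other measure.
\end{enumerate}
\end{theorem}

\subsection{The role of the bracket condition}
Let $\Omega=\{W\in C([0,T];\R^d):W(0)=0\}$, equipped with Wiener measure. Let $J_{r,t}=J_{r,t}(w)$ be the propagator of the linearized equation $\dot\xi=\nu\Delta\xi+\wB(\Phi_{0,t}(w),\xi)$. The derivative of $\Phi_{0,t}$ in $w$ is $J_{0,t}$. The derivative of $\Phi_{0,T}$ in $W$, in a direction $k\in\Omega\cap C^1$, is
\[
\D(w)k=\int_0^TJ_{r,T}\,G\dot k(r)\,dr .
\]

\begin{proposition}[quoted; see Remark \ref{scope}]\label{inputs}
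Under \eqref{assumption}, the following hold for every $w\in H$.
\begin{itemize}
\item[(N)] Almost surely, the range of $\D(w)$ is dense in $H$.
\item[(C)] The set $\{\Phi_{0,T}(w,k):k\in\Omega\}$ is dense in $H$.
\end{itemize}
\end{proposition}

\begin{remark}\label{scope}
Property (N) is the qualitative part of the Malliavin matrix estimate of Hairer and Mattingly \cite[Section 6]{HM11}. Property (C) is Agrachev-Sarychev controllability \cite{AS05,AS06,GHM18}. Both \cite[Appendix C]{LL23} and \cite[Section 3]{LL22} import these results under the bracket condition $A_\infty=H$, the first in a much stronger quantitative form. For the adaptation to their setting they refer to a further work, cited in \cite{LL23} as [L22], which we have not checked.

Appendix \ref{app:inputs} proves (N) and (C) directly under a condition (S). This condition is equivalent to $A_\infty=H$ when the noise acts on finitely many pairs $\cos k\cdot x$, $\sin k\cdot x$. Those proofs do not reach arbitrary smooth $g_i$ with nested brackets. In that case our theorems rest on the imported results, just as the theorems of \cite{LL23} do.

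Sections \ref{sec:RPF} and \ref{sec:LDP} use only (N), (C), and the fact that $f\in C(\R,H)$ is periodic.
\end{remark}

\section{A Ruelle-Perron-Frobenius type theorem}\label{sec:RPF}

Fix $V\in C^{1,0}_b$ and $\theta\in(0,\eta_0/4]$, and put $L=P_{0,T}$. We work in the Banach space
\[
X=\Big\{\phi\in C^1(H):\ \|\phi\|_X=\sup_w\frac{|\phi(w)|+\|\nabla\phi(w)\|}{\m_\theta(w)}<\infty\Big\},
\]
which is complexified when we discuss spectra.

\subsection{Compactness of the period operator}
For $\phi\in X$ and $t\in[T,2T]$,
\begin{equation}\label{gradient}
\la\nabla P_{0,t}\phi(w),\xi\ra=\E\Big[\Xi_{0,t}\,\phi(\Phi_{0,t})\int_0^t\la\nabla V(\Phi_{0,r},r),J_{0,r}\xi\ra\,dr\Big]+\E\big\la\nabla\phi(\Phi_{0,t}),\Xi_{0,t}J_{0,t}\xi\big\ra .
\end{equation}
Indeed, $\Xi_{0,t}\phi(\Phi_{0,t})$ is $C^1$ in $w$. By \eqref{moment} and \eqref{jacobian}, it and its gradient are bounded in $L^2$, locally uniformly in $w$. So we may differentiate under the expectation, and the resulting gradient is continuous.

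Apply the Cauchy-Schwarz inequality, \eqref{moment}, and \eqref{jacobian} with $\kappa$ small. This gives $\theta'<\theta$ such that
\begin{equation}\label{gain}
|P_{0,t}\phi|+\|\nabla P_{0,t}\phi\|\le C\|\phi\|_X\,\m_{\theta'},\qquad t\in[T,2T].
\end{equation}

\begin{proposition}\label{compact}
The operator $L$ is compact on $X$.
\end{proposition}

\begin{proof}
{\it Step 1: Reduction to a weakly convergent sequence of points.}
A bounded sequence in $X$ is equi-Lipschitz on balls, and $H$ is separable. So it has a pointwise convergent subsequence. By taking differences, it suffices to show that $\|L\psi_n\|_X\to0$ whenever $\psi_n$ is bounded in $X$ and $\psi_n\to0$ pointwise.

Suppose not. Along a subsequence there are $\eps>0$, points $w_n$ and unit vectors $\xi_n$ with
\begin{equation}\label{contra}
|L\psi_n(w_n)|+|\la\nabla L\psi_n(w_n),\xi_n\ra|\ge\eps\,\m_\theta(w_n)\ge\eps .
\end{equation}
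By \eqref{gain} the $w_n$ are bounded, so we may assume that $w_n\rightharpoonup w$ and $\xi_n\rightharpoonup\xi$.

Write $u_n,\Xi_n,J_n,\D_n$ for $\Phi_{0,T},\Xi_{0,T},J_{0,T},\D$ at $w_n$, and $u,\Xi,J,\D$ for the same objects at $w$. Let $k\in\Omega\cap C^1$. For each path $W$, Proposition \ref{apriori}(2) and \eqref{derivconv} give $u_n\to u$ and
\begin{equation}\label{strong}
\psi_n(u_n)\to0,\qquad \Xi_nJ_n\xi_n\to\Xi J\xi,\qquad \D_nk\to\D k .
\end{equation}
The first limit uses that the $\psi_n$ are equi-Lipschitz on balls. All three sequences are bounded in $L^4$, by \eqref{moment} and \eqref{jacobian}. Hence \eqref{strong} also holds in $L^2$.

The random vectors $Y_n=\nabla\psi_n(u_n)$ are bounded in $L^4(\Omega;H)$ as well. Passing to a subsequence, we may assume that $Y_n\rightharpoonup Y$ in $L^2(\Omega;H)$.

\smallskip
{\it Step 2: The weak limit is zero.}
Let $Z=\int_0^T\dot k\cdot dW$. If $\Theta$ is a $C^1$ function on $\Omega$ with $\Theta,\partial_k\Theta\in L^2$, then
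\[
\E[\partial_k\Theta]=\E[\Theta Z].
\]
This is one dimensional Gaussian integration by parts, because $W-Zk/\|\dot k\|_{L^2}^2$ is independent of $Z$.

Take $\Theta=e^{i\ell(W)}\psi_n(u_n)$, where $\ell$ is a continuous linear functional on $\Omega$. We get
\[
\E\big[e^{i\ell(W)}\la Y_n,\D_nk\ra\big]=\E\big[e^{i\ell(W)}\psi_n(u_n)\,(Z-i\ell(k))\big].
\]
By \eqref{strong}, the right side tends to zero and the left side tends to $\E[e^{i\ell(W)}\la Y,\D k\ra]$. Since $\ell$ is arbitrary, uniqueness of the Fourier transform gives $\la Y,\D k\ra=0$ almost surely. Let $k$ run through a countable dense subset of $\Omega\cap C^1$. Then $Y$ is almost surely orthogonal to the range of $\D$, and (N) gives $Y=0$.

\smallskip
{\it Step 3: Conclusion.}
Since $\psi_n(u_n)\to0$ in $L^2$, we have $L\psi_n(w_n)\to0$. By \eqref{jacobian}, the first term of \eqref{gradient} for $(\psi_n,w_n,\xi_n)$ tends to zero for the same reason. The second term is $\E\la Y_n,\Xi_nJ_n\xi_n\ra$. It pairs a weakly null sequence in $L^2(\Omega;H)$ with a strongly convergent one, so it also tends to zero. This contradicts \eqref{contra}.
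\end{proof}

\subsection{The eigen-triple over one period}

\begin{proposition}\label{gap}
There are a number $\Lambda=\Lambda(V)>0$, a measure $\G_0\in\P(H)$ with full support and $\la\G_0,\m_{\eta_0}\ra<\infty$, and a strictly positive function $F_0\in X$, such that
\[
L^*\G_0=\Lambda\G_0,\qquad LF_0=\Lambda F_0,\qquad\la\G_0,F_0\ra=1.
\]
They do not depend on $\theta$. Moreover, there are $C>0$ and $\rho\in(0,1)$ such that $K=L/\Lambda$ satisfies
\begin{equation}\label{eq:gap}
\|K^n\phi-\la\G_0,\phi\ra F_0\|_X\le C\rho^n\|\phi\|_X,\qquad\phi\in X,\ n\ge0.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: The eigenmeasure.}
The map $S\mu=L^*\mu/\la\mu,L1\ra$ is continuous on $\P(H)$. For $\mu\in\P_{\eta_0,A}$, estimate \eqref{moment} and Jensen's inequality give $\la S\mu,\m_{\eta_0}\ra\le CA^{e^{-\nu T}}$. So for large $A$, the map $S$ preserves the closed convex set $\P_{\eta_0,A}$.

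By Proposition \ref{apriori}(1)--(2), $\Phi_{0,T}$ maps the product of $B_R$ and a compact subset of $\Omega$ to a compact set. Hence $S(\P_{\eta_0,A})$ is tight. The Schauder-Tychonoff theorem gives a fixed point $\G_0$, and we set $\Lambda=\la\G_0,L1\ra$.

Wiener measure charges every nonempty open subset of $\Omega$. So by (C), each measure $L^*\delta_w$ has full support. Therefore $\G_0$ has full support.

\smallskip
{\it Step 2: The rest of the spectrum.}
The closed subspace $X_0=\{\phi\in X:\la\G_0,\phi\ra=0\}$ is invariant under $K$. We claim that $K|_{X_0}$ has spectral radius less than $1$.

Otherwise, by compactness, $K\phi=z\phi$ for some $|z|\ge1$ and some nonzero $\phi\in X_0$. Then
\[
|\phi|\le|K\phi|\le K|\phi| .
\]
The outer functions are continuous and have the same integral against $\G_0$, so they are equal everywhere. In particular $|K\phi(0)|=K|\phi|(0)$. Since $L^*\delta_0$ has full support, this forces $\phi=c|\phi|$ for a constant $c$ of modulus one. That contradicts $\la\G_0,\phi\ra=0$.

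\smallskip
{\it Step 3: The eigenfunction.}
We have $K1-1\in X_0$, and $\mathrm{Id}-K$ is invertible on $X_0$. Put
\[
F_0=1+(\mathrm{Id}-K)|_{X_0}^{-1}(K1-1).
\]
Then $KF_0=F_0$ and $\la\G_0,F_0\ra=1$. Applying Step 2 to $\phi-\la\G_0,\phi\ra F_0\in X_0$ gives \eqref{eq:gap}. Hence $F_0=\lim K^n1$ is nonnegative and independent of $\theta$. Finally $F_0=KF_0>0$, because each $L^*\delta_w$ has full support.
\end{proof}

\subsection{Proof of Theorem \ref{RPF}}
We omit the superscript $V$.

\smallskip
{\it Step 1: The eigen-triple in continuous time.}
For $0\le s\le t$, define
\[
a(t)=\la\G_0,P_{0,t}1\ra,\qquad\G(t)=\frac{P_{0,t}^*\G_0}{a(t)},\qquad\lambda(t)=\la\G(t),V(\cdot,t)\ra,\qquad U_{s,t}=\frac{a(s)}{a(t)}P_{s,t}.
\]
Since $P_{0,t+T}=LP_{0,t}$, we have $a(t+T)=\Lambda a(t)$. Thus $\G$ and $\lambda$ are $T$-periodic, $U_{s+T,t+T}=U_{s,t}$ and $U_{0,T}=K$. By construction, $U_{s,t}^*\G(s)=\G(t)$.

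The functions $\G$ and $\lambda$ are continuous because the solution paths are continuous. By \eqref{moment}, $\sup_t\la\G(t),\m_{\eta_0}\ra<\infty$. Differentiating $\Xi_{0,t}$ in $t$ gives $a'=\lambda a$. Hence $a(h+t)/a(h)=\lambda_{t,h,V}$ and
\begin{equation}\label{Lambda}
\log\Lambda=\int_0^T\lambda(t)\,dt .
\end{equation}

Now set $F(\cdot,s)=U_{s,nT}F_0$ for any integer $n$ with $nT\ge s$. This does not depend on $n$, since $KF_0=F_0$. The function $F$ is positive, periodic in $s$, and jointly continuous (Appendix \ref{app:apriori}). It satisfies
\[
U_{s,t}F(\cdot,t)=F(\cdot,s),\qquad\la\G(s),F(\cdot,s)\ra=\la\G_0,F_0\ra=1,\qquad F\le C\m_\theta .
\]
These relations and \eqref{moment} give $F(w,s)\le C\exp(2\|V\|_\infty t+\theta e^{-\nu t}\|w\|^2)$ for all $t\ge0$. The choice $e^{\nu t}=1+\|w\|^2$ shows that $F$ grows at most polynomially. This proves existence and item (1).

\smallskip
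{\it Step 2: Stability for differentiable observables.}
Let $t-s\ge2T$. By periodicity we may assume $s\in[0,T]$. Write $t=nT+r$ with $n\ge1$ and $r\in[T,2T)$, so that
\[
U_{s,t}=U_{s,T}\,K^{n-1}\,U_{0,r}.
\]
By \eqref{gain}, $U_{0,r}$ is bounded on $X$ uniformly in $r$, and $\la\G_0,U_{0,r}\phi\ra=\la\G(t),\phi\ra$. By \eqref{moment}, $U_{s,T}\m_\theta\le C\m_\theta$. So \eqref{eq:gap} yields
\begin{equation}\label{rate}
|U_{s,t}\phi-\la\G(t),\phi\ra F(\cdot,s)|\le C\rho^{(t-s)/T}\|\phi\|_X\,\m_\theta,\qquad\phi\in X .
\end{equation}

For a large fixed $\tau$, estimate \eqref{moment} gives $U_{t-\tau,t}\m_{\eta_0}\le C\m_{\theta/2}$. Since $\m_{\theta/2}\in X$, we deduce from \eqref{rate} that
\begin{equation}\label{ui}
U_{s,t}\m_{\eta_0}\le C\m_\theta,\qquad t-s\ge\tau+2T .
\end{equation}

\smallskip
{\it Step 3: Stability for continuous observables.}
It is enough to prove \eqref{stability} for $\theta\le\eta_0/4$. Take any sequence $(w_n,s_n,t_n)$ with $t_n-s_n\to\infty$, and put
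\[
\mu_n=\frac{U_{s_n,t_n}^*\delta_{w_n}}{\m_\theta(w_n)},\qquad c_n=\frac{F(w_n,s_n)}{\m_\theta(w_n)},\qquad\mu_n'=c_n\G(t_n).
\]
We must show that $\la\mu_n-\mu_n',\phi(\cdot,t_n)\ra\to0$. Passing to subsequences, we may assume that $c_n\to c$ and that $t_n\to h$ in $\To$.

Then $\mu_n'\to c\G(h)$ weakly. By \eqref{rate} and Lemma \ref{determining}, also $\mu_n\to c\G(h)$ weakly. Thus $\mu_n\otimes\delta_{t_n}$ and $\mu_n'\otimes\delta_{t_n}$ have the same weak limit on $H\times\To$. Their $\m_{\eta_0}$-moments are bounded, by \eqref{ui} and Step 1. As $\eta<\eta_0$, the function $\phi$ is uniformly integrable for both sequences. So its integrals have the same limit, which proves item (2).

\smallskip
{\it Step 4: Uniqueness.}
Consider another triple as in the theorem. At $h=0$ it provides $\Lambda'>0$, $\G_0'\in\P(H)$ and a continuous $F_0'>0$ with
\[
L^*\G_0'=\Lambda'\G_0',\qquad LF_0'=\Lambda'F_0',\qquad\la\G_0',F_0'\ra=1.
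\]
For $\phi\in C_b(H)$ with $0\le\phi\le F_0'$, let $\phi_n=(\Lambda')^{-n}L^n\phi$. Then
\[
0\le\phi_n\le F_0',\qquad\la\G_0',\phi_n\ra=\la\G_0',\phi\ra,\qquad(\Lambda'/\Lambda)^n\phi_n\to\la\G_0,\phi\ra F_0\ \text{ pointwise},
\]
where the limit comes from Step 3.

First take $\phi=F_0'\wedge1$. The bound $\phi_n\le F_0'$ excludes $\Lambda'<\Lambda$, and dominated convergence excludes $\Lambda'>\Lambda$. So $\Lambda'=\Lambda$. Letting $n\to\infty$, we now obtain for every admissible $\phi$
\[
\la\G_0',\phi\ra=\la\G_0',F_0\ra\la\G_0,\phi\ra,\qquad\la\G_0,\phi\ra F_0\le F_0' .
\]
Every nonnegative $\psi\in C_b(H)$ is the increasing limit of the functions $\psi\wedge jF_0'$, which are multiples of admissible ones. So the identity shows that $\G_0'$ is proportional to $\G_0$, and hence $\G_0'=\G_0$.

Letting $\phi\uparrow F_0'$ in the inequality gives $F_0\le F_0'$. Both functions are continuous with integral $1$ against $\G_0$, which has full support. So they coincide. Finally, the two eigen-relations determine the whole triple from $\G_0$ and $F_0$. \qed

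\section{A Donsker-Varadhan type large deviation principle}\label{sec:LDP}

\subsection{The pressure function}

\begin{proposition}\label{pressure}
Let $V\in C^{1,0}_b$, $\eta\in(0,\eta_0)$ and $M\ge1$. Uniformly in $h\in\To$ and $\sigma\in\P_{\eta,M}$,
\[
\lim_{t\to\infty}\frac1t\log\E_\sigma e^{t\la\zeta_{t,h},V\ra}=Q(V):=\frac1T\log\Lambda(V)=\int_\To\lambda^Vdm .
\]
For every $V'\in C_b^{1,0}$, the function $z\mapsto Q(V+zV')$ is differentiable at $0$.
\end{proposition}

\begin{proof}
By \eqref{stability} with $\phi=1$ and $\theta\le\eta$,
\[
\E_\sigma e^{t\la\zeta_{t,h},V\ra}=\lambda_{t,h,V}\big(\la\sigma,F^V(\cdot,h)\ra+o(1)\big),
\]
and $\la\sigma,F^V(\cdot,h)\ra$ is bounded above.

It is also bounded away from zero. Indeed, $F_0=KF_0$ is positive and weakly sequentially continuous (Appendix \ref{app:apriori}), so it has a positive infimum on every ball. For $h\in[0,T]$ we have $\la\sigma,F^V(\cdot,h)\ra\ge e^{-2T\|V\|_\infty}\E_\sigma F_0(\Phi_{h,T})$. By \eqref{moment}, $\Phi_{h,T}$ lies in a fixed ball with probability at least $1/2$. The limit now follows from \eqref{Lambda} and the periodicity of $\lambda^V$.

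The period operator of the potential $V+zV'$ is $\sum_nz^nL_n/n!$, where
\[
L_n\phi=\E\Big[\Xi_{0,T}\Big(\int_0^TV'(\Phi_{0,r},r)\,dr\Big)^n\phi(\Phi_{0,T})\Big].
\]
The computation leading to \eqref{gain} gives $\|L_n\|_{X\to X}\le C^{n+1}$, so this operator is analytic in $z$. By \eqref{eq:gap}, $\Lambda(V)$ is an algebraically simple eigenvalue of $L$, and the rest of the spectrum lies in a smaller disc. Such an eigenvalue continues analytically and remains dominant for small $z$ \cite[Section VII.1.3]{Kato}. For real $z$, the dominant eigenvalue is $\Lambda(V+zV')$, by Proposition \ref{gap}.
\end{proof}

\subsection{Proof of Theorem \ref{LDP}}
\

{\it Step 1: The large deviation bounds.}
Fix arbitrary sequences $t_n\to\infty$, $h_n\in\To$ and $\sigma_n\in\P_{\eta,M}$. Let $\pi_n$ be the law of $\zeta_{t_n,h_n}$ under $\Pr_{\sigma_n}$.

The set $\mathcal C_b=\{\mu\in\P(H\times\To):\int\|w\|_1^2\,d\mu\le b\}$ is compact. By \eqref{energy},
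\[
\pi_n(\mathcal C_b^{\,c})\le CM\,e^{-(\eta\nu b-C)t_n}.
\]
So $(\pi_n)$ is exponentially tight.

Let $\mathcal E$ be the space of finite signed measures on $H\times\To$, with the weak topology generated by $C_b^{1,0}$. Its dual is $C_b^{1,0}$. By Lemma \ref{determining}, it is Hausdorff and induces the usual topology on $\P(H\times\To)$. By Proposition \ref{pressure} and Theorem \ref{GE}, $(\pi_n)$ satisfies the large deviation principle in $\mathcal E$ with the good rate function
\[
I(\mu)=\sup_{V\in C_b^{1,0}}\big(\la\mu,V\ra-Q(V)\big).
\]
The lower bound for the open sets $\mathcal E\setminus\mathcal C_b$ shows that $I=\infty$ outside $\P(H\times\To)$. So the principle holds in $\P(H\times\To)$ with the same good rate function.

The function $I$ does not depend on the chosen sequences. Choosing sequences that approach the upper and lower limits in Theorem \ref{LDP} gives the two uniform bounds.

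\smallskip
{\it Step 2: The rate function.}
Let $V\in C_b(H\times\To)$. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, along any sequences as above the limit defining $Q(V)$ exists and equals $\sup_\mu(\la\mu,V\ra-I(\mu))$. In particular $\la\mu,V\ra-Q(V)\le I(\mu)$. So the supremum defining $I$ is unchanged when taken over all of $C_b(H\times\To)$. This proves item (1).

\smallskip
{\it Step 3: Non-triviality.}
For the zero potential we have $\lambda^0=0$, and $\G^0$ is a periodic invariant measure. Jensen's inequality with $h=0$ and $\sigma=\G^0(0)$ gives $Q(V)\ge\la\gamma,V\ra$ for all $V$. Thus $I(\gamma)=0$.

Conversely, suppose $I(\mu)=0$ and let $V\in C_b^{1,0}$. Then $Q(zV)\ge z\la\mu,V\ra$ for all real $z$, with equality at $z=0$. So $\la\mu,V\ra=\frac{d}{dz}Q(zV)|_{z=0}$. The same holds for $\gamma$, and hence $\mu=\gamma$.

By \eqref{moment}, \eqref{energy} and Chebyshev's inequality, we can choose $R$, and then $R'$, so that
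\[
\Pr\Big\{\Phi_{0,T}(w)\in B_R,\ \sup_{t\le T}\|\Phi_{0,t}(w)\|\le R'\Big\}\ge\frac12,\qquad w\in B_R .
\]
Let $\mathcal F$ be the closed set of probability measures carried by $B_{R'}\times\To$. The Markov property gives $\Pr_{\delta_0}\{\zeta_{nT,0}\in\mathcal F\}\ge2^{-n}$. By the upper bound, $\inf_{\mathcal F}I\le T^{-1}\log2$.

On the other hand $\gamma\notin\mathcal F$, because $\G^0(0)$ has full support and $\G^0$ is continuous. So $I$ is finite at a measure other than $\gamma$. \qed

\appendix

\section{A G\"artner-Ellis type criterion}

\begin{theorem}[{\cite[Corollary 4.6.14]{DZ}}]\label{GE}
Let $(\pi_n)$ be Borel probability measures on a locally convex Hausdorff space $\mathcal E$, exponentially tight at speed $t_n\to\infty$. Suppose that
\[
Q(V)=\lim_{n\to\infty} \frac1{t_n}\log\int e^{t_n\la x,V\ra}\,\pi_n(dx)
\]
exists and is finite for all $V\in\mathcal E^*$, and that $Q$ is differentiable along every line. Then $(\pi_n)$ satisfies the large deviation principle at speed $t_n$, with the good rate function $x\mapsto\sup_{V\in\mathcal E^*}(\la x,V\ra-Q(V))$.
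\end{theorem}

\begin{lemma}\label{determining}
On $H$ and on $H\times\To$, the functions of class $C^1_b$ separate finite signed measures. They also determine weak convergence of nets of finite positive measures.
\end{lemma}

\begin{proof}
An open set $O$ is a countable union of open balls $O_j$. Choose $\chi_j\in C_b^1$ with values in $[0,1]$, positive exactly on $O_j$. Then $1-\prod_{j\le n}(1-\chi_j)^n$ increases to the indicator function of $O$. This gives the first claim, and with the portmanteau theorem it gives the second.
\end{proof}

\section{A priori estimates of solutions}\label{app:apriori}

The following facts are standard and do not involve the bracket condition; see \cite[Chapter 2]{KS12} and \cite[Lemma 4.10]{HM06}. A force $f\in C_b(\R,H)$ affects only the constants, through the bound $2\la f,w\ra\le\frac\nu2\|w\|_1^2+\frac2\nu\|f\|^2$.

\begin{proposition}\label{apriori}
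\begin{enumerate}
\item For each path $W$, the solution $\Phi_{s,t}(w)$ is continuous in $(s,t,w)$. The map $(w,W)\mapsto\Phi_{s,\cdot}(w,W)$ is $C^2$ from $H\times C([s,t];\R^d)$ to $C([s,t];H)$, with derivatives bounded on bounded sets.
\item If $w_n\rightharpoonup w$ in $H$ and $t>s$, then $\Phi_{s,t}(w_n,W)\to\Phi_{s,t}(w,W)$ strongly, for each path $W$.
\item There are $\eta_0,C>0$ such that for $0<\eta\le\eta_0$, $s\in\R$ and $t\ge0$,
\begin{gather}
\E\,\m_\eta(\Phi_{s,s+t}(w))\le C\exp\big(\eta e^{-\nu t}\|w\|^2\big),\label{moment}\\
\E\exp\Big(\eta\sup_{t\ge0}\Big[\|\Phi_{s,s+t}(w)\|^2+\nu\int_0^t\|\Phi_{s,s+r}(w)\|_1^2\,dr-Ct\Big]\Big)\le C\m_\eta(w).\label{energy}
\end{gather}
\end{enumerate}
\end{proposition}

Item (2) is the usual consequence of the Aubin-Lions lemma. The solutions converge in $L^2(s,t;H)$, hence along subsequences at almost every time, and hence at all later times by item (1).

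We record three consequences of the proposition.

First, let $\phi\in C_{\m_\eta}(H)$ with $\eta<\eta_0$. By \eqref{moment}, $\phi(\Phi_{s,t}(w))$ is uniformly integrable for bounded $w$. So $P_{s,t}\phi(w)$ is continuous in $(s,t,w)$, and it is weakly sequentially continuous in $w$ when $s<t$.

Second, the inequalities of Ladyzhenskaya and Young give
\begin{equation}\label{trilinear}
|\la B(\K\xi,w),\xi\ra|\le C\|w\|_1\|\xi\|^{3/2}\|\xi\|_1^{1/2}\le\nu\|\xi\|_1^2+C\|w\|_1^{4/3}\|\xi\|^2 .
\end{equation}
Also $\la B(\K w,\xi),\xi\ra=0$. Hence $\|J_{r,t}\|\le\exp\big(C\int_r^t\|\Phi_{0,\tau}\|_1^{4/3}d\tau\big)$. Since $4/3<2$, estimate \eqref{energy} yields
\begin{equation}\label{jacobian}
\E\sup_{0\le r\le t\le2T}\|J_{r,t}(w)\|^p\le C_{p,\kappa}\,\m_\kappa(w)\qquad\text{for all }p,\kappa>0 .
\end{equation}

Third, if $w_n\rightharpoonup w$ and $\xi_n\rightharpoonup\xi$, then for each path $W$ and each $k\in\Omega\cap C^1$,
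\begin{equation}\label{derivconv}
J_{0,T}(w_n)\xi_n\to J_{0,T}(w)\xi,\qquad\D(w_n)k\to\D(w)k\qquad\text{strongly}.
\end{equation}
Indeed, by item (1) each derivative is within $O(\eps)$ of its difference quotient with step $\eps$, uniformly in $n$. The difference quotients converge by item (2).

\section{Non-degeneracy and controllability}\label{app:inputs}

We prove (N) and (C) for any $f\in C_b(\R,H)$ under the following condition.
\begin{itemize}
\item[(S)] Let $\mathcal N=\{e\in\operatorname{span}\{g_i\}:N(e)=0\}$. The smallest linear space that contains the $g_i$ and is invariant under $\wB(e,\cdot)$ for all $e\in\mathcal N$ is dense in $H$.
\end{itemize}

Suppose that the $g_i$ span the modes $\cos k\cdot x$ and $\sin k\cdot x$, for $k$ in a finite set $\mathcal Z$. These modes belong to $\mathcal N$. If $\mathcal Z$ does not generate $\mathbb Z^2$, all brackets have Fourier support in a proper subgroup. If all elements of $\mathcal Z$ have the same length, all brackets vanish. In either case $A_\infty\ne H$. In every other case (S) holds, by the lattice computation in \cite[Section 4]{HM06}. So for such noise, (S) is equivalent to $A_\infty=H$.

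Both proofs below follow known lines. The first is a qualitative version of the argument of Mattingly and Pardoux \cite{MP06}, using the roughness of Brownian paths as in \cite{FS13}. The second is the scaling argument of \cite{AS05,AS06,GHM18}.

\subsection{Proof of (N)}
Fix $t$. Almost surely, the sequence $2^{n/2}(W(t+2^{-n})-W(t))$ is dense in $\R^d$. Indeed, it visits a given ball infinitely often with positive probability, and hence with probability one by Blumenthal's law. By Fubini's theorem, almost every path has this property at almost every $t$. Fix such a path.

Let $y$ be orthogonal to the range of $\D(w)$. Put $p(t)=J_{t,T}^*y$ and $v(t)=\Phi_{0,t}(w)-GW(t)$. The function $p\in C([0,T];H)$ solves the adjoint linearized equation. By parabolic regularity, $p$ and $v$ both belong to $C((0,T);H_1)\cap W^{1,2}_{\rm loc}((0,T);H)$.

Let $\mathcal U$ be the space of smooth $u\in H$ with $\la p(t),u\ra=0$ for all $t$. It contains the $g_i$, by the choice of $y$. For $u\in\mathcal U$, differentiating $\la p,u\ra=0$ gives
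\[
a_0(t)+\sum_{i=1}^da_i(t)W_i(t)=0,\qquad a_0=\la p,\nu\Delta u+\wB(v,u)\ra,\quad a_i=\la p,\wB(g_i,u)\ra .
\]
The form $(p,v)\mapsto\la p,\wB(v,u)\ra$ is bounded on $H\times H_1$ and on $H_1\times H$. So $a_0,\dots,a_d$ are locally absolutely continuous on $(0,T)$.

At any time $t$ where they are all differentiable, the identity above gives
\[
\sum_{i=1}^da_i(t)\big(W_i(t+\delta)-W_i(t)\big)=O(\delta).
\]
By the choice of the path, $a_1(t)=\dots=a_d(t)=0$ for almost every $t$. By continuity this holds for all $t$. Thus $\mathcal U$ is invariant under each $\wB(g_i,\cdot)$, and so it is dense by (S). Hence $y=p(T)=0$. \qed

\subsection{Proof of (C)}
Let $k$ be a $C^1$ control. Let $\bar w$ be a smooth curve that solves \eqref{NS} with $W=k$ up to an error term $\varrho$. The energy estimate and \eqref{trilinear} give
\begin{equation}\label{stab}
\|\Phi_{s,t}(w,k)-\bar w(t)\|\le\exp\Big(C\int_s^t\|\bar w\|_1^{4/3}\Big)\Big(\|w-\bar w(s)\|+\int_s^t\|\varrho\|\Big).
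\end{equation}

Call $u\in H$ a \emph{jump} if for all $s$, $w$ and $\eps>0$ there are $\delta\in(0,\eps)$ and a continuous control $k$ with
\[
\|\Phi_{s,s+\delta}(w,k)-w-u\|<\eps.
\]
Jumps form a closed set. Concatenating controls shows that a sum of jumps is a jump. So the smooth $u$ whose real multiples are all jumps form a linear space $\mathcal U$. Below, $w_*$ denotes a smooth approximation of $w$.

\smallskip
{\it Step 1: $\mathcal U$ contains the $g_i$.}
For $c\in\R^d$, take $k(t)=\frac{t-s}\delta c$ and $\bar w=w_*+Gk$ on $[s,s+\delta]$. Then $\bar w$ and $\varrho$ stay bounded as $\delta\to0$. So \eqref{stab} shows that $Gc$ is a jump.

\smallskip
{\it Step 2: If $u\in\mathcal U$, then $-N(u)$ is a jump.}
On $[s,s+\delta]$, take $k=0$ and
\[
\bar w(t)=w_*+\delta^{-1/2}u-\frac{t-s}\delta N(u).
\]
The terms of order $\delta^{-1}$ in $\varrho$ cancel. Hence $\int\|\varrho\|=O(\delta^{1/2})$ and $\int\|\bar w\|_1^{4/3}=O(\delta^{1/3})$, uniformly in $s$.

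Let $\delta$ be small. By \eqref{stab}, the uncontrolled flow over any interval of length $\delta$ maps the $\eps$-ball about $w_*+\delta^{-1/2}u$ into the $3\eps$-ball about $w_*+\delta^{-1/2}u-N(u)$. Precede this flow by the jump $\delta^{-1/2}u$, and follow it by the jump $-\delta^{-1/2}u$.

\smallskip
{\it Step 3: Conclusion.}
Let $e\in\mathcal N$, $u\in\mathcal U$ and $c\in\R$. By Steps 1 and 2,
\[
-N(nce+n^{-1}u)=c\wB(e,u)-n^{-2}N(u)
\]
is a jump for every $n\ge1$. Letting $n\to\infty$ gives $\wB(e,u)\in\mathcal U$. By (S), $\mathcal U$ is dense, so every element of $H$ is a jump.

Finally, let $z$ be a smooth target and let $\eps>0$. Apply \eqref{stab} with $\bar w\equiv z$. It gives $\tau\in(0,T)$ such that the uncontrolled flow over any interval of length at most $\tau$ maps the $\eps$-ball about $z$ into the $3\eps$-ball. Use no control until time $T-\tau$. Then jump into the $\eps$-ball about $z$ in time less than $\tau$, and use no control afterwards. The solution at time $T$ is within $3\eps$ of $z$. \qed

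\end{document}
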